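# One-Half Magnetization Plateau in Fe₂Cu₂ Polymeric Branched Chains: Rigorous Results beyond the Ising Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin-1/2 branched chain describing the coordination polymers Fe₂Cu₂ has been solved exactly under the assumption that the Fe–Cu exchange $J_1$ is of Ising type. We remove this assumption and allow any anisotropy between the Ising and the isotropic Heisenberg limit. A one-half magnetization plateau is proved to exist for every such anisotropy whenever $-0.32\le J_1/J\le 0.28$, where $J$ is the Cu–Cu exchange. For $-J/4\le J_1<0$ and equal $g$-factors, the plateau contains the field interval $5J_1^2/J\le h\le J-3|J_1|/4-J_1^2/J$, whose upper end is exact to first order in $J_1$. The proof bounds the world lines of magnetic defects by a $3\times3$ transfer matrix. We also obtain the exact saturation field and two-sided bounds on the threshold temperature of the Cu–Cu entanglement. For the published coupling constants of Fe₂Cu₂, and regardless of the anisotropy, the plateau covers 47–128 T, saturation occurs between 138 T and 145 T, and the zero-field threshold temperature lies between 212 K and 238 K.

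**Keywords:** Heisenberg branched chain, fractional magnetization plateau, thermal entanglement, heterobimetallic coordination polymers, rigorous results

## 1 Introduction

Few one-dimensional quantum spin models can be solved exactly. The uniform Heisenberg and XY chains are the classic exceptions [1,2], but the exchange paths of real magnetic materials are usually more complicated. A quantization rule restricts the magnetization at which a plateau may appear [3]. It does not decide whether a given model has one.

Ising–Heisenberg chains avoid this difficulty by dropping the transverse exchange on selected bonds. They can then be solved by a transfer matrix, and they describe several coordination polymers well [4,5]. The omitted exchange has been restored in low orders of perturbation theory for some of these chains [6,7]. General stability theorems control sufficiently weak perturbations to all orders [8–10], but their allowed couplings are either unspecified or far below those of the compounds.

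Among branched chains, Karľová, Strečka and Lyra compared an Ising–Heisenberg model with its fully quantum counterpart by density-matrix renormalization group calculations [11]. Sivý, Karľová and Strečka later solved a chain of different connectivity, which represents the polymers [(Tp)₂Fe₂(CN)₆X(bdmap)Cu₂(H₂O)]·H₂O, abbreviated Fe₂Cu₂ [12]. They found plateaus at zero and one-half of the saturation magnetization. From a fit with $J_1/J\approx-0.26$ they predicted a one-half plateau between about 10 T and 140 T, and Cu–Cu entanglement up to 224 K. They also noted that the Fe–Cu exchange is not infinitely anisotropic. We know of no rigorous result for this chain once its transverse part is included.

Here we prove that the one-half plateau and the thermal entanglement survive all the way to isotropic exchange at the fitted couplings. Our starting point is the winding argument by which Aizenman, Lieb, Seiringer, Solovej and Yngvason proved a Mott gap for hard-core bosons [13]. We use it in the form recently developed by Grover for the Hubbard model [14], where one world line is fixed and the rest of the system evolves freely. A direct transcription of that argument fails at the couplings of Fe₂Cu₂, so we add two ingredients. The first is an energy estimate that exploits the dimer singlets to remove a first-order loss. The second is a restriction on world lines that return to the site they have just left. It is a continuous-time analogue of the finite-memory bounds for self-avoiding walks [15].

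Section 2 defines the model and derives a criterion for the plateau. Section 3 treats the plateau region, the saturation field and the concurrence. Section 4 applies the results to Fe₂Cu₂, and Section 5 summarizes them.

## 2 Model and method

Consider a ring of $N\ge2$ unit cells with the Hamiltonian

$$H=\sum_{i=1}^N H_i-h_I\sum_{i=1}^N(\sigma^z_{1,i}+\sigma^z_{2,i}),\tag{1}$$

$$H_i=J\left(\mathbf S_{1,i}\cdot\mathbf S_{2,i}+\tfrac34\right)-h_H(S^z_{1,i}+S^z_{2,i})+J_1\left[(S_{1,i},\sigma_{1,i})+(S_{1,i},\sigma_{1,i+1})+(S_{2,i},\sigma_{2,i})\right],\tag{2}$$

where

$$(S,\sigma)=S^z\sigma^z+\delta\,(S^x\sigma^x+S^y\sigma^y),\qquad 0\le\delta\le1 .$$

The spin-1/2 operators $S_{1,i}$ and $S_{2,i}$ represent a Cu²⁺ dimer with $J>0$. The spin-1/2 operators $\sigma_{1,i}$ and $\sigma_{2,i}$ represent the Fe³⁺ ions of the backbone and of the branch. The fields are $h_H=g_{\rm Cu}\mu_{\rm B}B$ and $h_I=g_{\rm Fe}\mu_{\rm B}B$.

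Up to a constant, $\delta=0$ gives the model of Ref. [12] with isotropic dimers, and $\delta=1$ gives the isotropic Heisenberg chain. For $\delta>0$ the cell Hamiltonians no longer commute. We write $K=|J_1|>0$ and denote the ground-state energy by $E_0$.

We regard each dimer as one site, with singlet $|s\rangle$ and triplet $|t_0\rangle,|t_\pm\rangle$. For either Cu spin, all components have zero expectation in $|s\rangle$, and

$$\langle t_\pm|S^z|t_\pm\rangle=\pm\tfrac12,\qquad |\langle t_0|S^z|s\rangle|=\tfrac12,\qquad |\langle t_\pm|S^\pm|s\rangle|=|\langle t_\pm|S^\pm|t_0\rangle|=\tfrac1{\sqrt2}.\tag{3}$$

Assign the *charge* $\pm1$ to $t_\pm$, the charge $-1$ to a down Fe spin, and the charge $0$ to $s$, $t_0$ and an up Fe spin. The total charge $Q=S^z_{\rm tot}-N$ is conserved. Saturation corresponds to $S^z_{\rm tot}=2N$, so the one-half plateau is the region where every ground state has $Q=0$.

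**Energy of frozen defects.** A *pattern* $X$ is a set of sites, each with a prescribed nonzero charge. Let $P_X$ project onto these charges, and let $H_X$ be $P_XHP_X$ restricted to the range of $P_X$. In $H_X$ the sites of $X$ are frozen, and the transverse terms on their bonds are absent. We first show that

$$H_X\ge E_0+\sum_{x\in X}\varepsilon_x ,\tag{4}$$

where the energies of a down backbone spin, a down branch spin and a dimer $t_\pm$ are

$$\varepsilon_1=h_I-2\lambda,\qquad \varepsilon_2=h_I-\lambda,\qquad \varepsilon_\pm=J\mp h_H-\tfrac34K .\tag{5}$$

One may always take $\lambda=K/2$. If $J_1<0$ and $h_H>2K^2/J$, one may also take $\lambda=K^2/J$.

Take any state in the range of $P_X$. Turn every Fe spin of $X$ up and replace every dimer of $X$ by a singlet. The new state has energy at least $E_0$, and the energy changes as follows.

- Each reversed Fe spin lowers the Zeeman energy by $h_I$.
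- For a dimer in $X$, the value $\langle H_i\rangle$ drops from at least $J\mp h_H-3K/4$ to zero.
- For a dimer outside $X$ with $k$ reversed neighbours, $\langle H_i\rangle$ rises by at most $kK/2$.

A backbone spin has two adjacent dimers and a branch spin has one. This proves (4) with $\lambda=K/2$.

For $J_1<0$ we modify the third step. To each dimer outside $X$ with $k\ge1$ we also apply the quantum channel with Kraus operators

$$\Pi=|s\rangle\langle s|+|t_+\rangle\langle t_+|,\qquad |s\rangle\langle t_0|,\qquad |s\rangle\langle t_-| .$$

This affects no other cell Hamiltonian. Let $H_i^\downarrow$ and $H_i^\uparrow$ denote $H_i$ with its $k$ frozen Fe spins set down and up, respectively. Since $\langle s|H_i^\uparrow|s\rangle=0$, the decrease of $\langle H_i\rangle$ is the expectation of

$$D=H_i^\downarrow-\Pi H_i^\uparrow\Pi$$

in the original state.

Write $D$ in the dimer basis $(s,t_+,t_0,t_-)$. Its blocks act on at most two unfrozen Fe spins, and $\|\sigma^+\pm\sigma'^+\|=\sqrt2$ for two such spins. We use (3) to bound the diagonal blocks from below and the off-diagonal blocks in norm. It follows that $D$ is bounded below by the lowest eigenvalue of

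$$\mathbf M=\begin{pmatrix}0&0&-3K/4&-K/2\\0&K/2&-K/2&0\\-3K/4&-K/2&J&-K/2\\-K/2&0&-K/2&J+h_H-3K/4\end{pmatrix}.\tag{6}$$

Set $J=1$ and eliminate the first two rows and columns of $\mathbf M+K^2\mathbb 1$. The Schur complement has off-diagonal entry $-(3/8+K/2)$ and diagonal entries

$$\frac7{16}+K^2-\frac K{2+4K}\ge\frac38,\qquad \frac34+h_H-\frac{3K}4+K^2\ge\frac34-\frac{3K}4+3K^2>0 .$$

The first inequality uses $K/2\le K^2+1/16$, and the second uses $h_H>2K^2$. The determinant is therefore at least $(9-42K+56K^2)/64$, which is positive for all $K$. Hence $D\ge-K^2/J\ge-kK^2/J$, and (4) holds with $\lambda=K^2/J$.

**World lines.** Expand ${\rm Tr}\,(Qe^{-\beta H})$, with $\beta=1/k_{\rm B}T$, in powers of the transverse Fe–Cu terms. Insert projectors onto the site charges, which all other terms of $H$ conserve. The resulting Dyson series converges absolutely at fixed $N$ and $\beta$.

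Each term is a history in which the charges are piecewise constant on the imaginary-time circle of length $\beta$. They change at finitely many *events*. An event occurs on one bond. It switches the Fe charge between $0$ and $-1$, and the dimer charge between $0$ and one of $\pm1$.

Call a maximal time interval of constant nonzero charge on one site a *segment*. Every event is an endpoint of exactly one Fe segment and one dimer segment. Joining them decomposes a history uniquely into disjoint closed curves. A permanently charged site counts as a curve without events. The curves are consistently oriented when negative segments are traversed forward in time and $t_+$ segments backward.

The charge $q(\gamma)$ carried by a curve $\gamma$ does not depend on time, and $Q$ is the sum of these charges. Therefore

$${\rm Tr}\,(Qe^{-\beta H})=\int d\gamma\;q(\gamma)\,Z(\gamma).\tag{7}$$

Here $Z(\gamma)$ is the sum of all histories containing $\gamma$. The symbol $\int d\gamma$ sums over the sites and charges of the curve and integrates over its event times.

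Between two successive events of $\gamma$, its segments form a pattern $X_k$ for a time $s_k$. Other events cannot touch $X_k$ and are otherwise unrestricted, so they sum to $e^{-s_kH_{X_k}}$. Each event of $\gamma$ contributes an operator of norm at most $\delta K/2$. Fix any $w\ge K/2$. If $\gamma$ has $n$ events and segment lengths $\tau_j$, then (4) gives

$$|Z(\gamma)|\le16^N e^{-\beta E_0}\,w^n e^{-\sum_j\varepsilon_j\tau_j},$$

where $\varepsilon_j$ is the energy (5) of segment $j$ and $16^N$ is the Hilbert-space dimension. Since ${\rm Tr}\,e^{-\beta H}\ge e^{-\beta E_0}$ and $|q|\le3N$,

$$|\langle Q\rangle_\beta|\le3N\,16^N\int_{q\ne0}d\gamma\;w^n e^{-\sum_j\varepsilon_j\tau_j}.\tag{8}$$

The prefactor is harmless, because we will let $\beta\to\infty$ at fixed $N$.

**Transfer matrix.** Assume that all four energies are positive, and number the segments along the curve. Call segment $j$ a *return* if segments $j-1$ and $j+1$ lie on the same site. These two neighbours are attached to the two ends of segment $j$.

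A neighbour traversed in the time direction opposite to that of $j$ extends into the time interval of $j$. It cannot overlap the other neighbour or pass that neighbour's point of attachment. Thus every return obeys

$$\tau_j\ge\sum_{k=j\pm1,\ k\text{ opposite to }j}\tau_k .\tag{9}$$

In particular, two adjacent segments of opposite direction cannot both be returns, except on a set of measure zero.

Cut the curve at an event, whose time ranges over $[0,\beta)$. The last segment length is fixed by the others, and we bound its exponential by one. We integrate the remaining lengths over $(0,\infty)$, keeping (9) for $2\le j\le n-2$ and dropping all other constraints.

Integrate the returns first. A return $j$ yields $1/\varepsilon_j$ and adds $\varepsilon_j$ to the decay rate of each opposite neighbour. The other integrals are then bounded by

$$\frac1{\varepsilon+\eta+\eta'}\le\frac1\varepsilon\sqrt{\frac{\varepsilon}{\varepsilon+2\eta}}\sqrt{\frac{\varepsilon}{\varepsilon+2\eta'}},\qquad\eta,\eta'\ge0 .$$

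Consequently, each segment of type $\nu$ has weight $x_\nu=w/\varepsilon_\nu$, and returns carry the additional factors

$$\alpha=\frac{\varepsilon_1}{\varepsilon_1+2\varepsilon_+},\qquad\theta_l=\sqrt{\frac{\varepsilon_+}{\varepsilon_++2\varepsilon_l}}\quad(l=1,2).\tag{10}$$

These factors are assigned as follows.

- A $t_+$ return between two backbone segments carries $\alpha$.
- An Fe return of type $l$ carries one factor $\theta_l$ for each adjacent $t_+$ segment.
- A $t_+$ return between two branch segments is excluded, since every branch segment is itself a return.

Divide the dimer segments into three classes: $t_+$ entered from the backbone, $t_+$ entered from the branch, and $t_-$. A curve leaves a dimer through one of two backbone spins or through the branch spin. From a backbone spin it continues to the other dimer or returns, and from the branch spin it must return. Summing these choices from one dimer segment to the next gives

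$$\mathbf T=\begin{pmatrix}
x_+x_1(1+\alpha)(1+\theta_1^2)&x_+x_2\theta_2^2&x_+\left[x_1(1+\alpha)(1+\theta_1)+x_2\theta_2\right]\\
2x_+x_1(1+\theta_1^2)&0&2x_+x_1(1+\theta_1)\\
2x_-x_1(1+\theta_1)&x_-x_2\theta_2&x_-(4x_1+x_2)
\end{pmatrix}.\tag{11}$$

The few segments next to the cut change the estimate by a factor independent of $n$ and $\beta$. Including the finitely many types of short curves, we obtain

$$\int d\gamma\;w^ne^{-\sum_j\varepsilon_j\tau_j}\le c\,(1+\beta)\sum_{m\ge0}\|\mathbf T^m\|,\tag{12}$$

with $c$ independent of $\beta$.

Call a positive vector $(\varepsilon_1,\varepsilon_2,\varepsilon_+,\varepsilon_-)$ *admissible* for $w$ if the spectral radius of $\mathbf T$ is less than one. Multiplying all energies by $1-\kappa$ multiplies $\mathbf T$ by $(1-\kappa)^{-2}$, so admissibility is preserved for small $\kappa>0$.

A curve with $q\ne0$ has $\sum_j\tau_j\ge\beta$. We can therefore extract the factor $e^{-\kappa\beta\min_\nu\varepsilon_\nu}$ from (8) and apply (12) to the remainder. This shows that $\langle Q\rangle_\beta\to0$ as $\beta\to\infty$.

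The same conclusion holds if the energies (5) are, componentwise, at least a convex combination of finitely many admissible vectors. Indeed, the integrand of (8) is decreasing and convex in the energies.

Finally, admissibility is an open condition, so the conclusion also holds for $H-\eta Q$ with small $|\eta|$. For sufficiently small $\eta>0$, this perturbation selects the ground states of $H$ with the largest charge, and for $\eta<0$ those with the smallest. Both charges must therefore vanish. We have proved the following statement.

**Plateau criterion.** *Suppose that the energies (5) are, componentwise, at least a convex combination of vectors admissible for some $w\ge|J_1|/2$. Then every ground state has $S^z_{\rm tot}=N$, for all $N\ge2$ and all $0\le\delta\le1$. This remains true in a neighbourhood of the given fields that does not depend on $N$ or $\delta$.*

For comparison, omit both refinements by taking $\lambda=K/2$ and counting unrestricted walks. The spectral radius then becomes $(x_++x_-)(4x_1+x_2)$. For $h_H=h_I$ it is at least

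$$\frac{4K^2}{(J-7K/4)^2}+\frac{K^2}{(J-5K/4)^2}$$

at every field for which the energies are positive. This exceeds one at the fitted ratio $K/J=0.259$.

## 3 Theoretical results

We begin with equal $g$-factors, so that $h_H=h_I=h$. A nonnegative matrix has spectral radius below one if $\mathbf Ty<y$ componentwise for some positive vector $y$. Table 1 lists five admissible vectors together with such a $y$. Each entry follows by substitution in (10) and (11). Rows A and B hold for all $0<K\le J/4$. In row A we used $\alpha\le3/19$ and $\theta_l\le1$, and in row B we used $\alpha\le1$ and $\theta_l^2\le1/21$.

**Table 1.** Admissible vectors in units $J=1$. The upper bounds on $10^3\,\mathbf T$ are listed row by row.

| | $w$ | $(\varepsilon_1,\varepsilon_2,\varepsilon_+,\varepsilon_-)$ | upper bound on $10^3\,\mathbf T$ | $y$ |
|---|---|---|---|---|
| A | $K/2$ | $(3K^2,\,4K^2,\,1/2,\,0.97)$ | 386, 125, 511; 667, 0, 667; 344, 65, 409 | (1, 1.25, 0.8) |
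| B | $K/2$ | $(5/8,\,5/8,\,K^2,\,3/2)$ | 839, 20, 1062; 839, 0, 975; 41, 4, 84 | (1, 1, 0.06) |
| C | 0.16 | (0.345, 0.447, 0.21, 1.31) | 633, 52, 880; 872, 0, 1049; 169, 20, 271 | (1, 1.23, 0.28) |
| D | 0.1296 | (0.1498, 0.2169, 0.530, 1.080) | 390, 81, 537; 694, 0, 762; 374, 54, 487 | (1, 1.41, 0.9) |
| E | 0.1296 | (0.639, 0.706, 0.056, 1.555) | 906, 17, 1130; 979, 0, 1132; 41, 3, 83 | (1, 1.05, 0.05) |

Let $-J/4\le J_1<0$ and take $\lambda=K^2/J$. The energies (5) dominate row A at $h=5K^2/J$ and row B at $h=J-3K/4-K^2/J$. They are affine in $h$, so the criterion covers all intermediate fields.

For $-0.32J\le J_1<0$, the energies at $h=0.55J$ dominate row C. For $0<J_1\le0.28J$, take $\lambda=K/2$ and $h=0.6J$. The energies are then at least $(0.32,0.46,0.19,1.39)J$, and $K/2\le0.14J$. They dominate row C multiplied by $7/8$, and scaling $w$ and all energies together leaves $\mathbf T$ unchanged. The case $J_1=0$ is trivial. This proves the main result.

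**One-half plateau.** *For $-0.32\le J_1/J\le0.28$ and every $0\le\delta\le1$, the chain (1) has a one-half magnetization plateau whose width is bounded below independently of $N$ and $\delta$. For $-J/4\le J_1<0$ the plateau contains the interval*

$$\frac{5J_1^2}{J}\le h\le J-\frac34|J_1|-\frac{J_1^2}{J}.\tag{13}$$

Next we determine the saturation field, allowing $h_H\neq h_I$ and assuming $h_I>K$. Let $n=1/2-S^z$ count the reversed spin on a Cu ion, and similarly on an Fe ion. Put $c_1=(h_I-J_1)/2$ and $c_2=h_I-J_1/2$. To each bond between a Cu spin $S$ and an Fe spin $\sigma$ of type $l$, assign the operator

$$G=c_ln_\sigma+\frac{\delta^2J_1^2}{4c_l}n_S+J_1n_\sigma n_S+\frac{\delta J_1}2(S^+\sigma^-+S^-\sigma^+).$$

Its eigenvalues are $0$ (twice), $c_l+\delta^2J_1^2/4c_l$ and $c_l+\delta^2J_1^2/4c_l+J_1$. All are nonnegative, because $c_l>0$ for $J_1>0$ and $c_l>K$ for $J_1<0$.

Subtracting the energy $E_s$ of the fully polarized state gives

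$$H-E_s=\sum_{\rm bonds}G+\sum_i\left[d_1n_{1,i}+d_2n_{2,i}+Jn_{1,i}n_{2,i}+\frac J2\left(S^+_{1,i}S^-_{2,i}+S^-_{1,i}S^+_{2,i}\right)\right],\tag{14}$$

where $n_{1,i}$ and $n_{2,i}$ refer to the Cu spins and

$$d_1=h_H-\frac J2-J_1-\frac{\delta^2J_1^2}{h_I-J_1},\qquad d_2=h_H-\frac J2-\frac{J_1}2-\frac{\delta^2J_1^2}{4h_I-2J_1}.$$

If the $2\times2$ matrix with diagonal entries $d_1,d_2$ and off-diagonal entry $J/2$ is positive semidefinite, every term of (14) is nonnegative.

Otherwise, choose a vector $(\phi_1,\phi_2)$ on which this matrix has negative expectation. Form the one-magnon state with amplitude $\phi_l$ on every $S_{l,i}$ and $-\delta J_1\phi_l/2c_l$ on every $\sigma_{l,i}$. Each $G$ annihilates this state, so its energy lies below $E_s$.

**Saturation field.** *For $h_I>|J_1|$, the fully polarized state is a ground state if and only if*

$$d_1>0\quad\text{and}\quad d_1d_2\ge J^2/4 .\tag{15}$$

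For $\delta=0$ and equal fields, (15) reproduces the ferrimagnetic–ferromagnetic boundary of Ref. [12],

$$h_s=\frac J2+\frac{3J_1}4+\frac12\sqrt{J^2+\frac{J_1^2}4}.$$

For general $\delta$ it gives $h_s=J+3J_1/4+O(J_1^2/J)$. The plateau cannot extend beyond $h_s$, so the upper end of (13) is exact to first order in $J_1$.

We turn to the concurrence $C$ of a dimer [16]. Let $p_s,p_0,p_\pm$ be the probabilities of its four states. For a real reduced density matrix commuting with the dimer magnetization,

$$C=\max\left\{0,\ |p_s-p_0|-2\sqrt{p_+p_-}\right\}\ge2p_s-1 .\tag{16}$$

The lower bound also holds without the reality assumption.

Let $J_1<0$ and $h_I\ge h_H$, and consider a ground state on the plateau. Compare its energy with that of the product of singlets and up Fe spins. Since $Q=0$, the difference of Zeeman energies is $h_I-h_H$ times the mean number of down Fe spins, which is nonnegative. Each ferromagnetic bond is bounded below by $-K/4$. The ground-state energy cannot exceed that of the product state, so the averages over dimers satisfy

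$$1-\overline{p_s}\le\frac{3K}{4J},\qquad\overline C\ge1-\frac{3K}{2J}.\tag{17}$$

Last, we bound the thermal concurrence in zero field, for either sign of $J_1$. Fix a dimer and write $H=H_d+H_r+V_1+V_2$. Here $H_d$ is the exchange inside the dimer, $V_1$ couples it to its two backbone spins, $V_2$ couples it to its branch spin, and $H_r$ contains everything else. Let $Z_r$ be the partition function of $H_r$.

We use three standard trace inequalities for Hermitian operators [17]:

- Peierls: ${\rm Tr}\,Pe^{A}\ge{\rm Tr}_{{\rm ran}\,P}\,e^{PAP}$ for a projector $P$.
- Peierls–Bogoliubov: ${\rm Tr}\,e^{A+A'}\ge e^{\langle A'\rangle}\,{\rm Tr}\,e^A$, with the average taken in the state proportional to $e^A$.
- Golden–Thompson: ${\rm Tr}\,e^{A+A'}\le{\rm Tr}\,e^Ae^{A'}$.

Let $P_\nu$ project onto a dimer state of energy $e_\nu\in\{0,J\}$. Spin-reversal symmetry makes $\langle\sigma^z\rangle$ vanish in the Gibbs state of $H_r$. The first two inequalities therefore give

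$${\rm Tr}\,P_\nu e^{-\beta H}\ge e^{-\beta e_\nu}Z_r .$$

Since $V_1$ and $V_2$ commute, the third gives

$${\rm Tr}\,e^{-\beta H}\le(1+3e^{-\beta J})\,Z_r\,\langle e^{-\beta V_1}e^{-\beta V_2}\rangle_0,$$

where the average refers to $H_d+H_r$.

In that average the branch spin is independent and maximally mixed. Averaging over it turns $V_2$ into zero and $V_2^2$ into a number not exceeding $3K^2/16$. Likewise, $S_1$ is maximally mixed and independent of the backbone. Averaging over it turns $V_1$ into zero and $V_1^2$ into an operator not exceeding $K^2/2$. Moreover, $\|V_2\|\le3K/4$ and $\|V_1\|\le K$.

Put $\varphi(a)=e^a-1-a$. For $|x|\le a$ one has $e^x\le1+x+x^2\varphi(a)/a^2$. Applying this first to $V_2$ and then to $V_1$ yields

$$p_\nu\ge\frac{e^{-\beta e_\nu}}{R\,(1+3e^{-\beta J})},\qquad R=\left[1+\tfrac12\varphi(\beta K)\right]\left[1+\tfrac13\varphi\!\left(\tfrac34\beta K\right)\right].\tag{18}$$

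If $p_s>1/2$, then $C>0$ by (16). If all four probabilities are at least $1/6$, then $|p_s-p_0|\le1/3\le2\sqrt{p_+p_-}$, so $C=0$.

**Thermal entanglement.** *In zero field, for all $N\ge2$ and $0\le\delta\le1$,*

$$R\,(1+3e^{-\beta J})<2\ \Longrightarrow\ C>0,\qquad\qquad R\,(e^{\beta J}+3)\le6\ \Longrightarrow\ C=0 .\tag{19}$$

Since $R=1+O(\beta^2J_1^2)$, these conditions confine the threshold temperature to a window of width $O(J_1^2/J)$ around $k_{\rm B}T=J/\ln3$.

## 4 Polymeric compound Fe₂Cu₂: theory vs. experiment

The fit in Ref. [12] gave $J/k_{\rm B}=247.8$ K, $J_1/k_{\rm B}=-64.2$ K, $g_{\rm Cu}=2.16$ and $g_{\rm Fe}=2.23$. We keep these values and leave $\delta$ arbitrary. With $\mu_{\rm B}/k_{\rm B}=0.67171$ K/T, they correspond to

$$K/J=0.25908,\qquad h_H/J=0.0058551\,B,\qquad h_I/J=0.0060449\,B,$$

for $B$ in tesla.

With $\lambda=K^2/J$, the energies (5) dominate row D of Table 1 at $B=47$ T and row E at $B=128$ T. They are affine in $B$, and $h_H>2K^2/J$ throughout. Hence, for every anisotropy, all ground states have $S^z_{\rm tot}=N$ in the range

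$$47\ {\rm T}\le B\le128\ {\rm T}.\tag{20}$$

By (17), the mean concurrence in this range exceeds 0.61.

Because the two $g$-factors differ, the magnetic moment is not exactly conserved for $\delta>0$. Its variation on the plateau is nevertheless small. For $Q=0$, the mean number of down Fe spins per cell equals the mean dimer magnetization, which is at most $1-\overline{p_s}<0.195$. The moment per cell therefore stays between $2.21\mu_{\rm B}$ and $2.23\mu_{\rm B}$.

The saturation field given by (15) increases with $\delta$, from 138.3 T in the Ising limit to 144.4 T in the isotropic limit. The upper edge of the plateau thus lies between 128 T and 145 T for every $\delta$.

At $T=212$ K, equation (18) gives $R=1.03495$ and $R(1+3e^{-\beta J})=1.9997<2$. At $T=238$ K it gives $R=1.02740$ and $R(e^{\beta J}+3)=5.992<6$. The latter expression decreases with temperature. The threshold temperature $T_t$, defined as the supremum of the temperatures with $C>0$, consequently obeys

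$$212\ {\rm K}<T_t\le238\ {\rm K}.\tag{21}$$

This window contains the Ising–Heisenberg value of 224 K.

The magnetization data analysed in Ref. [12] end at 5 T, so (20) remains a prediction for high-field measurements. The coupling constants were fitted at $\delta=0$, and a fit with $\delta>0$ could shift them. The conditions of Sections 2 and 3 can be re-evaluated for any revised values.

## 5 Conclusion

We have proved that the one-half plateau of the Fe₂Cu₂ branched chain does not depend on the Ising approximation. It exists for every anisotropy up to the isotropic Heisenberg point, in an explicit range of couplings of both signs that includes the fitted value. The fully quantum chain also has the exact saturation field (15), entangled dimers on the plateau, and a threshold temperature bounded by (19).

Our conditions for the plateau are sufficient but not necessary. In particular, 47 T is only an upper bound on its lower edge, and the exact solution at $\delta=0$ places that edge considerably lower. We have not determined the coupling at which the one-half plateau closes. Nor have we determined whether the zero plateau of Ref. [12] survives as the exchange becomes isotropic.

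## References

1. H. Bethe, Z. Phys. **71**, 205 (1931).
2. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
3. M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. **78**, 1984 (1997).
4. W. Van den Heuvel and L. F. Chibotaru, Phys. Rev. B **82**, 174436 (2010).
5. J. Strečka, M. Hagiwara, Y. Han, T. Kida, Z. Honda and M. Ikeda, Condens. Matter Phys. **15**, 43002 (2012).
6. O. Derzhko, O. Krupnitska, B. Lisnyi and J. Strečka, *Effective low-energy description of almost Ising-Heisenberg diamond chain*, arXiv:1510.06185.
7. T. Verkholyak and J. Strečka, *Modified strong-coupling treatment of a spin-1/2 Heisenberg trimerized chain developed from the exactly solved Ising-Heisenberg diamond chain*, arXiv:2101.11926.
8. N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
9. D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).
10. S. Bravyi, D. DiVincenzo and D. Loss, *Polynomial-time algorithm for simulation of weakly interacting quantum spin systems*, arXiv:0707.1894.
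11. K. Karľová, J. Strečka and M. L. Lyra, *Breakdown of intermediate one-half magnetization plateau of spin-1/2 Ising-Heisenberg and Heisenberg branched chains at triple and Kosterlitz-Thouless critical points*, arXiv:1908.05639.
12. D. Sivý, K. Karľová and J. Strečka, *Quantum magnetism in Fe₂Cu₂ polymeric branched chains: Insights from exactly solved Ising-Heisenberg model*, arXiv:2406.02151.
13. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
14. T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.
15. M. E. Fisher and M. F. Sykes, Phys. Rev. **114**, 45 (1959).
16. W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
17. E. A. Carlen, *Trace inequalities and quantum entropy: an introductory course*, Contemp. Math. **529**, 73 (2010).
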